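\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\def\cS{\mathcal{S}}
\def\l{\lambda}
\def\om{\omega}
\def\T{\mathsf{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Optimal growth of eigenvalue multiplicities for Schr\"odinger operators on polyhedral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider discrete Schr\"odinger operators with arbitrary edge weights and potentials on $3$-connected planar graphs. We prove that the multiplicity of the $k$-th eigenvalue is at most $2k-1$, with no assumption on the degrees or on the volume growth. The coefficient two is optimal: for every $k\geqslant5$ the multiplicity $2k-5$ is attained by an adjacency matrix. The largest multiplicity on these graphs is thus asymptotically twice as large as on a smooth two-dimensional sphere. For the Dirichlet problem on an internally $3$-connected plane graph with $t$ boundary vertices we find the largest multiplicity exactly; it equals $2k+t-4$. The proof follows the inertia of the operator under the elimination of vertices and makes no use of nodal domains.
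\end{abstract}

\section{Introduction}

The multiplicities of the eigenvalues of a Schr\"odinger operator on a closed surface are restricted by the topology alone. This was discovered by Cheng \cite{Ch}, whose bound for the $k$-th eigenvalue was quadratic in $k$. Besson \cite{Be} made it linear, and Nadirashvili \cite{Na} obtained the bound $2k-1$ on the sphere, later lowered to $2k-3$ for $k\geqslant3$ in \cite{HHN}. Very recently Chen, Long and Zhang \cite{CLZ} proved that the largest multiplicity on the sphere equals $k$ for all $k\geqslant3$. Here and below the eigenvalues are numbered from one.

Less is known for graphs. Cheng's argument produces an eigenfunction which vanishes to a high order at a point and then counts its nodal domains. On a graph an eigenfunction can vanish on a large set, and Courant's theorem holds only in a weakened form \cite{DGLS}. Planarity by itself gives no bound at all, as the complete bipartite graphs $K_{2,N}$ show. The natural class is that of $3$-connected planar graphs, that is, of the graphs of convex polyhedra. For them the second eigenvalue has multiplicity at most three; this is a part of the planarity criterion of Colin de Verdi\`ere \cite{CdV}, see van der Holst \cite{vdH} for a direct proof. For higher eigenvalues the closest earlier work is due to Lin, Lippner, Mangoubi and Yau \cite{LLMY}. They adapted Cheng's method to $3$-connected graphs of a given genus and got a bound quadratic in $k$, under the additional condition that each set $D$ containing at most half of the vertices has at least $|D|^{1/2}$ neighbours. This leaves open whether the growth condition is needed, and how fast the multiplicity can really grow with $k$.

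In this paper we answer both questions for planar graphs. The bound $2k-1$ holds for every Schr\"odinger operator on every $3$-connected planar graph, and it is optimal up to the additive constant four. In particular, the theorem of \cite{CLZ} has no discrete counterpart. For the Dirichlet problem on plane graphs with boundary we determine the largest multiplicity exactly, for every $k$ and every size of the boundary.

Our method is to cut a small piece out of the graph and to replace it by an effective interaction on the boundary of the resulting hole. If the piece is a single vertex of degree three, this is the star--triangle transformation, and by a theorem of Steinitz such steps simplify any polyhedral graph. The effective interaction can have the wrong sign, or be infinite when the piece is resonant. In both cases the piece accounts for a negative eigenvalue, and we show that it can be removed at the price of at most two dimensions of the kernel. The star--triangle transformation was applied to the second eigenvalue by Bacher and Colin de Verdi\`ere \cite{BC}. Fluxes from nodal domains to the adjacent zero vertices were used in \cite{LLMY}, and a descent in the number of negative eigenvalues, carried out by quite different means, appears in \cite{CLZ}.

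The results have two limitations. We do not find the exact additive constant for graphs without boundary, and we do not treat surfaces of positive genus, where the theorem of Steinitz is not available.

\section{Statement of the problem and the results}

All graphs are finite and simple; parallel edges created by a contraction are merged. For a set $X$ of vertices of a graph $G$ we denote by $G[X]$ the induced subgraph and by $N(X)$ the set of the \emph{neighbours} of $X$, that is, of the vertices outside $X$ adjacent to a vertex of $X$. We call $X$ connected if $G[X]$ is connected. A graph is $j$-connected if it has more than $j$ vertices and stays connected after deleting any fewer than $j$ of them.

By $\cS(G)$ we denote the set of real symmetric matrices $M=(M_{uv})$, indexed by the vertices of $G$, such that for $u\ne v$
\begin{equation*}
M_{uv}<0\quad\text{if $u$ and $v$ are adjacent},\qquad M_{uv}=0\quad\text{otherwise}.
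\end{equation*}
The diagonal is arbitrary. These matrices are the Schr\"odinger operators on $G$. They include the weighted and the normalized Laplacians, as well as the adjacency matrix taken with the minus sign. We write $\l_1\leqslant\l_2\leqslant\dots$ for the eigenvalues of $M$ and put
\begin{equation*}
m_k(M):=\dim\ker(M-\l_k I).
\end{equation*}

Our first result reads as follows.

\begin{theorem}\label{th1}
Let $G$ be a $3$-connected planar graph and $M\in\cS(G)$. Then for all $k$
\begin{equation}\label{2.1}
m_k(M)\leqslant 2k-1.
\end{equation}
For every $k\geqslant5$ there exists a $3$-connected planar graph whose adjacency matrix $A$ satisfies $m_k(-A)=2k-5$.
\end{theorem}

To describe the Dirichlet problem, consider a graph drawn in a closed disc, with a set $T$ of vertices on the boundary circle and a set $U$ of vertices inside. Imposing the Dirichlet condition on $T$ means passing to the principal submatrix indexed by $U$. It is convenient to encode the disc by one more vertex $\om$, which is placed outside and joined to $T$.

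Accordingly, let $H$ be a graph with a vertex set $U$, possibly empty. A \emph{frame of size $t$} for $H$ is a planar graph $\hat H$ on a disjoint union $U\cup T\cup\{\om\}$, where $|T|=t\geqslant3$, such that $\hat H[U]=H$, the set of the neighbours of $\om$ is exactly $T$, and
\begin{equation}\label{F}
\text{every nonempty set $X\subseteq U$ has at least three neighbours in $\hat H$.}
\end{equation}
We call $T$ the boundary of the frame. Condition \eqref{F} expresses the internal $3$-connectivity of the graph in the disc. It holds, for instance, for any triangulation of a polygon, and for any $3$-connected plane graph with $T$ being the vertex set of a face.

\begin{theorem}\label{th2}
Let $H$ have a frame of size $t$ and let $M\in\cS(H)$. Then for all $k$
\begin{equation}\label{2.2}
m_k(M)\leqslant 2k+t-4.
\end{equation}
For every $k\geqslant1$ and every $t\geqslant3$ the equality is attained by $M=-A$, where $A$ is the adjacency matrix of the interior of a triangulated $t$-gon. If $H$ is $2$-connected, then \eqref{2.1} holds regardless of $t$.
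\end{theorem}

Some remarks are in order. Neither assumption of Theorem~\ref{th1} can be dropped. For $M=-A$ the second eigenvalue has multiplicity $N$ on the planar graph $K_{2,N}$, and $N+1$ on the graph $K_{3,N}$, which is $3$-connected for $N\geqslant3$. For $k=2$, inequality \eqref{2.1} is the known bound of \cite{CdV,vdH}. For $k\geqslant6$ the examples of Theorem~\ref{th1} exceed the largest multiplicity $k$ that is possible on a smooth sphere \cite{CLZ}.

We shall prove the bounds in terms of inertia. For a real symmetric matrix $M$ let $\nul M$ be the dimension of its kernel and $\ind M$ the number of its negative eigenvalues. We define the \emph{excess}
\begin{equation*}
e(M):=\nul M-2\ind M,
\end{equation*}
the excess of the empty matrix being zero. This quantity is invariant under congruence and additive over direct sums. The matrix $M-\l_kI$ belongs to the same class as $M$ and has at most $k-1$ negative eigenvalues. Hence \eqref{2.1} and \eqref{2.2} follow from the inequalities
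\begin{equation}\label{2.3}
e(M)\leqslant1\qquad\text{and}\qquad e(M)\leqslant t-2,
\end{equation}
respectively, once these are established for all matrices of the class. In particular, for the adjacency matrix of a polyhedral graph with $n_0$ zero and $n_+$ positive eigenvalues we obtain $n_0\leqslant2n_++1$.

\section{Auxiliary results}

The first three lemmas of this section concern matrices and the remaining three concern graphs. We denote by $M[X]$ the principal submatrix of $M$ indexed by $X$.

\begin{lemma}\label{lm:in}
Consider a real symmetric matrix
\begin{equation*}
M=\begin{pmatrix}P&B\\B^\T&D\end{pmatrix},
\end{equation*}
where $D$ has order $s$, and let $r$ be the rank of the restriction of $B^\T$ to $\ker P$. There exists a symmetric matrix $\Lambda$ of order $s-r$ such that
\begin{equation}\label{3.1}
\nul M=\nul P-r+\nul\Lambda,\qquad \ind M=\ind P+r+\ind\Lambda.
\end{equation}
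Moreover, if $P^+$ is the inverse of $P$ on its range, extended by zero to $\ker P$, then
\begin{align}
e(M)&=e(P)+e(D-B^\T P^+B) &&\text{if }\ r=0,\label{3.2}\\
e(M)&\leqslant e(P)+s-4 &&\text{if }\ r\geqslant1.\label{3.3}
\end{align}
\end{lemma}

\begin{proof}
In an orthonormal basis adapted to the range and the kernel of $P$ we have $P=P_1\oplus0$ with an invertible $P_1$. The matrix $B$ splits accordingly into blocks $B_1$ and $B_0$, and $\rank B_0=r$. Eliminating $P_1$, we see that $M$ is congruent to
\begin{equation*}
P_1\oplus\begin{pmatrix}0&B_0\\B_0^\T&D-B^\T P^+B\end{pmatrix}.
\end{equation*}
This gives \eqref{3.1} and \eqref{3.2} for $r=0$. If $r\geqslant1$, we choose bases in which $B_0$ consists of the unit $r\times r$ matrix bordered by zeros. Adding multiples of the corresponding $r$ rows and columns, we clear the first $r$ rows and columns of the lower right block. The second summand becomes the direct sum of $r$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the zero matrix of order $\nul P-r$, and a symmetric matrix $\Lambda$ of order $s-r$. This proves \eqref{3.1}. Since $e(\Lambda)\leqslant s-r$, we get $e(M)\leqslant e(P)+s-4r$.
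\end{proof}

If $P=M[X]$ and $S$ is the set of the remaining indices, we call $r$ the \emph{flux rank} from $X$ to $S$.

\begin{lemma}\label{lm:small}
If $G$ is connected and has at most four vertices, then $e(M)\leqslant1$ for all $M\in\cS(G)$.
\end{lemma}

\begin{proof}
If $\ind M=0$, then $\nul M\leqslant1$, because the lowest eigenvalue is simple by the Perron--Frobenius theorem. If $\ind M\geqslant1$, then $\nul M\leqslant3$.
\end{proof}

We use two operations on graphs. The \emph{$Y\Delta$ transformation} deletes a vertex of degree three and joins those pairs of its neighbours which are not yet adjacent. The \emph{$\Delta Y$ transformation} deletes the three edges of a triangular face and adds a new vertex adjacent to its corners.

\begin{lemma}\label{lm:YD}
Let $M\in\cS(G)$. Suppose that $G'$ is obtained from $G$ either by a $\Delta Y$ transformation, or by the $Y\Delta$ transformation at a vertex $v$ with $M_{vv}\ne0$. Then there exists $M'\in\cS(G')$ with $e(M)\leqslant e(M')$.
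\end{lemma}

\begin{proof}
In the first case let $a,b,c$ be the corners of the triangle. We define a vector $\beta$ supported on them by
\begin{equation*}
\beta_a:=-\bigl(|M_{ab}|\,|M_{ac}|/|M_{bc}|\bigr)^{1/2}
\end{equation*}
and by the analogous formulas for $\beta_b$ and $\beta_c$. Then $\beta_a\beta_b=-M_{ab}$, and the same holds for the other two pairs. Therefore
\begin{equation*}
M':=\begin{pmatrix}M+\beta\beta^\T&\beta\\ \beta^\T&1\end{pmatrix}\in\cS(G').
\end{equation*}
This matrix is congruent to $M\oplus(1)$, so that $e(M')=e(M)$.

In the second case let $X$ be the set of the vertices other than $v$ and let $\beta:=(M_{uv})_{u\in X}$. This vector is negative at the three neighbours of $v$ and vanishes elsewhere. The matrix $M$ is congruent to $(M_{vv})\oplus R$, where
\begin{equation*}
R:=M[X]-M_{vv}^{-1}\beta\beta^\T.
\end{equation*}
If $M_{vv}>0$, then $R\in\cS(G')$ and $e(R)=e(M)$, and we take $M':=R$.

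If $M_{vv}<0$, then $e(M)=e(R)-2$. Let $L$ be the Laplacian of the triangle on the neighbours of $v$, extended by zero. For a large $\tau>0$ we have $M':=R+\tau L\in\cS(G')$. Since $L$ is positive semidefinite of rank two,
\begin{equation*}
\ind M'\leqslant\ind R,\qquad \nul M'\geqslant\nul R-2.
\end{equation*}
Hence $e(M')\geqslant e(R)-2=e(M)$.
\end{proof}

The next lemma rests on the reduction theorem of Steinitz, see \cite[Lemma~4.2 and Corollary~4.7]{Zi} or \cite[Sec.~13.1]{Gr}. It states that \emph{every $3$-connected planar graph can be turned into $K_4$ through a finite sequence of $3$-connected planar graphs, each step being either a $Y\Delta$ transformation, or a $\Delta Y$ transformation followed by the suppression of the vertices of degree two that it creates.}

\begin{lemma}\label{lm:St}
Let $G$ be a $3$-connected planar graph with $n$ edges and at least five vertices. There exist $3$-connected planar graphs $G=G_0,G_1,\dots,G_l$, each obtained from the preceding one by a $Y\Delta$ or a $\Delta Y$ transformation, such that $G_0,\dots,G_{l-1}$ have $n$ edges and $G_l$ has fewer.
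\end{lemma}

\begin{proof}
We follow the sequence of Steinitz up to the first graph $G_{l-1}$ in which some vertex $v$ of degree three lies on a triangle. Such a graph exists, since $K_4$ has this property. In each earlier step a $Y\Delta$ transformation adds three new edges, and a $\Delta Y$ transformation creates no vertex of degree two. These steps are therefore plain transformations preserving the number of edges. As $n\geqslant8$, the graph $G_{l-1}$ has at least five vertices.

Let $G_l$ be obtained by the $Y\Delta$ transformation at $v$. It is planar, has at least four vertices and has fewer than $n$ edges. The neighbours of $v$ are pairwise adjacent in $G_l$, so any set separating $G_l$ also separates $G_{l-1}$. Hence $G_l$ is $3$-connected.
\end{proof}

It remains to see how frames are inherited by the parts of a graph.

\begin{lemma}\label{lm:cut1}
Let $H$ be a connected graph with a frame $\hat H$ of size $t$, and let $p$ be a vertex of $H$. Suppose that the other vertices of $H$ are split into nonempty sets $X$ and $Y$ with no edges between them, and that $X$ is connected. Then
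\begin{enumerate}
\item[\rm(i)] $H[X]$ and $H[Y]$ have frames of sizes $t_X$ and $t_Y$ with $t_X+t_Y\leqslant t+4$;
\item[\rm(ii)] $H[X\cup\{p\}]$ has a frame;
\item[\rm(iii)] $H[Y\cup\{p\}]$ has a frame of size $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_X$ and $T_Y$ be the sets of the vertices of $T$ adjacent to $X$ and to $Y$. The sets $X\cup\{p\}$ and $Y\cup\{p\}$ are connected because $H$ is.

Take a component $K$ of $H[Y]$. It is adjacent to $p$ and, by \eqref{F}, to two distinct vertices $a,b\in T$. We delete $Y\setminus K$, contract $K$ to a vertex $w$, and keep only the edges $wp$, $wa$, $wb$ at $w$. We also delete the vertices of $T$ outside $T_X\cup\{a,b\}$ and all the edges with both ends in $T\cup\{p\}$. The resulting planar graph contains the chordless cycle $\om awb$. Its other vertices form the connected set $X\cup\{p\}\cup(T_X\setminus\{a,b\})$, and so they all lie on one side of this cycle. We draw the edge $\om w$ on the other side and contract it. Finally, we delete those of $a,b$ which are not in $T_X$. No subset of $X$ has lost a neighbour, so we have obtained a frame for $H[X]$ with the boundary $T_X\cup\{p\}$.

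This construction did not use the connectedness of $X$. It thus also gives a frame for $H[Y]$ with the boundary $T_Y\cup\{p\}$. Each vertex of $T_X\cap T_Y$ is adjacent to the three disjoint connected sets $X$, $Y\cup\{p\}$ and $\{\om\}$. Since $\hat H$ has no $K_{3,3}$ minor, $|T_X\cap T_Y|\leqslant2$, and
\begin{equation*}
t_X+t_Y=|T_X|+|T_Y|+2\leqslant t+4.
\end{equation*}

To prove (ii), we take the above frame for $H[X]$ and replace the edge $\om p$ by three paths $\om z_ip$, $i=1,2,3$. We regard $p$ as an interior vertex and $T_X\cup\{z_1,z_2,z_3\}$ as the boundary. The subsets of $X$ keep their neighbours, while each interior set containing $p$ has the neighbours $z_1,z_2,z_3$.

To prove (iii), we contract $X\cup\{p\}$ in $\hat H$ to the vertex $p$. The subsets of $Y$ keep their neighbours, and a set $Z\subseteq Y\cup\{p\}$ containing $p$ has the same neighbours as $Z\cup X$ had in $\hat H$.
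\end{proof}

\begin{lemma}\label{lm:cut2}
Let $H$ be a $2$-connected graph with a frame, and suppose that deleting two vertices $p,q$ disconnects it. Then exactly two components $C_1$, $C_2$ remain. For $i=1,2$, each of the following graphs has a frame of size three:
\begin{itemize}
\item the graph $H[C_i]$;
\item the graphs $H_i^+$ and $H_i^-$ obtained from $H[C_i\cup\{p,q\}]$ by making $p$ and $q$ adjacent and non-adjacent, respectively.
\end{itemize}
All these graphs have fewer edges than $H$.
\end{lemma}

\begin{proof}
We contract $T\cup\{\om\}$ in the frame to a single vertex $o$ and denote the resulting planar graph by $H^\circ$. Let $X$ be a nonempty subset of one of the components. Its neighbours in $H$ separate it from any other component, so there are at least two of them. If there are exactly two, then $X$ is adjacent to $o$ by \eqref{F}. In both cases $X$ has at least three neighbours in $H^\circ$. In particular, each component is adjacent to $p$, $q$ and $o$. Three components would give a $K_{3,3}$ minor, so there are two.

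By symmetry it suffices to consider $i=1$. Contracting $C_2$ in $H^\circ$ to a vertex $\om'$, we get a frame for $H[C_1]$ with the boundary $\{p,q,o\}$. In this frame we delete all the edges among $p,q,o$. As $\om'$ has degree three, we can then draw the triangle $pqo$ close to the three edges at $\om'$. We subdivide the edges $\om'p$ and $\om'q$ by new vertices $p'$ and $q'$, and for $H_1^-$ we erase the edge $pq$.

The result is a frame for $H_1^\pm$ with the boundary $\{p',q',o\}$. Indeed, the subsets of $C_1$ keep their neighbours, and a set containing both $p$ and $q$ has the neighbours $p',q',o$. A set containing $p$ but not $q$ has the neighbours $p'$ and $o$, and one more in the connected graph $H_1^\pm$. The case of a set containing $q$ but not $p$ is symmetric.

The last claim holds because at least two edges join $C_2$ to $\{p,q\}$, while at most one edge has been added.
\end{proof}

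\section{Multiplicity bounds}

This section contains the proofs of Theorems~\ref{th1} and~\ref{th2}. We first establish the inequalities \eqref{2.3} and then construct the examples. More precisely, we prove the following three statements for all $M\in\cS(H)$.
\begin{enumerate}
\item[(A)] If $H$ is $3$-connected and planar, then $e(M)\leqslant1$.
\item[(B)] If $H$ is $2$-connected and has a frame, then $e(M)\leqslant1$.
\item[(C)] If $H$ has a frame of size $t$, then $e(M)\leqslant t-2$.
\end{enumerate}
They imply all the upper bounds in both theorems. We argue by induction on the number of edges. Fix $n\geqslant0$ and assume that (A), (B), (C) hold for all graphs with fewer than $n$ edges. In the next three subsections we prove them, in this order, for graphs with $n$ edges. By Lemma~\ref{lm:small}, whenever $H$ is connected we may suppose that it has at least five vertices.

\subsection{Three-connected graphs}

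Let $H=G_0,G_1,\dots,G_l$ be the graphs of Lemma~\ref{lm:St}. Starting from $M_0:=M$, we apply Lemma~\ref{lm:YD} as long as possible and obtain matrices $M_j\in\cS(G_j)$ with $e(M)\leqslant e(M_j)$. If we reach $G_l$, then $e(M_l)\leqslant1$ by the induction hypothesis (A), and we are done.

Otherwise, for some $j<l$ the next step is the $Y\Delta$ transformation at a vertex $v$ with $(M_j)_{vv}=0$. Let $T$ be the set of the three neighbours of $v$, and let $U$ be the set of the vertices of $G_j$ outside $T\cup\{v\}$. The neighbours of a nonempty set $X\subseteq U$ separate it from $v$, so there are at least three of them. Thus $G_j$ itself, with $\om=v$, is a frame of size three for $G_j[U]$. The latter graph has fewer than $n$ edges, and the induction hypothesis (C) gives
\begin{equation*}
e(M_j[U])\leqslant1.
\end{equation*}

We apply Lemma~\ref{lm:in} to $M_j$ with
\begin{equation*}
P=M_j[U\cup\{v\}]=M_j[U]\oplus(0),\qquad s=3.
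\end{equation*}
The coordinate vector of $v$ lies in $\ker P$, and $v$ is adjacent to $T$. Hence the flux rank to $T$ is at least one, and \eqref{3.3} yields
\begin{equation*}
e(M)\leqslant e(M_j)\leqslant\bigl(e(M_j[U])+1\bigr)+3-4\leqslant1.
\end{equation*}
This proves (A).

\subsection{Two-connected graphs with a frame}

If $H$ is $3$-connected, then (B) follows from (A). Otherwise some pair of vertices $p,q$ disconnects $H$, and we use the notation of Lemma~\ref{lm:cut2}. We write
\begin{equation*}
M=\begin{pmatrix}P_1&0&B_1\\0&P_2&B_2\\B_1^\T&B_2^\T&D\end{pmatrix},
\qquad P_i:=M[C_i],\quad D:=M[\{p,q\}].
\end{equation*}
By Lemma~\ref{lm:cut2} and the induction hypothesis (C), we have $e(P_i)\leqslant1$. If the flux rank from $C_1\cup C_2$ to $\{p,q\}$ is positive, then \eqref{3.3} gives $e(M)\leqslant1+1+2-4=0$.

Suppose that this rank is zero, that is, $B_i^\T$ vanishes on $\ker P_i$ for $i=1,2$. We put $\Lambda_i:=B_i^\T P_i^+B_i$ and denote by $\mu_i$ the off-diagonal entry of this $2\times2$ matrix. By \eqref{3.2},
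\begin{equation}\label{4.1}
e(M)=e(P_1)+e(P_2)+e(\Lambda),\qquad \Lambda:=D-\Lambda_1-\Lambda_2.
\end{equation}

The vanishing of the flux allows us to improve the estimates for $e(P_i)$. Let $D'$ be any real symmetric $2\times2$ matrix with a non-positive off-diagonal entry. Then
\begin{equation*}
\begin{pmatrix}P_i&B_i\\B_i^\T&D'\end{pmatrix}\in\cS(H_i^+)\cup\cS(H_i^-).
\end{equation*}
Lemma~\ref{lm:cut2}, the induction hypothesis (C) and identity \eqref{3.2} imply
\begin{equation}\label{4.2}
e(P_i)+e(D'-\Lambda_i)\leqslant1.
\end{equation}
We first choose a diagonal $D'$ such that
\begin{equation*}
D'-\Lambda_i=\begin{pmatrix}|\mu_i|&-\mu_i\\-\mu_i&|\mu_i|\end{pmatrix}.
\end{equation*}
This matrix is singular and positive semidefinite, so its excess is at least one. If $\mu_i\leqslant0$, we can also take $D'=\Lambda_i$, and the zero $2\times2$ matrix has excess two. Thus \eqref{4.2} gives
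\begin{equation}\label{4.3}
e(P_i)\leqslant0\quad\text{always},\qquad e(P_i)\leqslant-1\quad\text{if }\ \mu_i\leqslant0.
\end{equation}

If $\Lambda\ne0$, then $e(\Lambda)\leqslant1$, and \eqref{4.1}, \eqref{4.3} yield $e(M)\leqslant1$. If $\Lambda=0$, then $\mu_1+\mu_2=M_{pq}\leqslant0$. At least one of $\mu_1,\mu_2$ is then non-positive, and $e(M)\leqslant-1+0+2=1$. This proves (B).

\subsection{General graphs with a frame}

Suppose first that $H$ is connected. If it is $2$-connected, then (C) follows from (B), since $t\geqslant3$. Otherwise we take an end-block of $H$, that is, a block containing exactly one cut vertex $p$. We write its vertex set as $X\cup\{p\}$ with $p\notin X$, and we denote by $Y$ the set of the remaining vertices of $H$. The block is either $2$-connected or a single edge, so $X$ is connected, and Lemma~\ref{lm:cut1} applies. All four graphs in that lemma have fewer than $n$ edges.

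If the flux rank from $X$ to the rest of $H$ is positive, then so is the flux rank from $X\cup Y$ to $\{p\}$. By \eqref{3.3}, Lemma~\ref{lm:cut1}(i) and the induction hypothesis (C),
\begin{equation*}
e(M)\leqslant e(M[X])+e(M[Y])-3\leqslant(t_X-2)+(t_Y-2)-3\leqslant t-3.
\end{equation*}

Now let the flux rank from $X$ be zero. We put $\beta:=(M_{up})_{u\in X}$ and $\mu:=\beta^\T M[X]^+\beta$. By \eqref{3.2},
\begin{equation}\label{4.4}
e(M)=e(M[X])+e(\tilde M),
\end{equation}
where $\tilde M$ is obtained from $M[Y\cup\{p\}]$ by subtracting $\mu$ from the diagonal entry at $p$. Lemma~\ref{lm:cut1}(iii) and the induction hypothesis (C) give $e(\tilde M)\leqslant t-2$.

To estimate the other term, we consider the matrix
\begin{equation*}
\begin{pmatrix}M[X]&\beta\\ \beta^\T&\mu\end{pmatrix}\in\cS\bigl(H[X\cup\{p\}]\bigr).
\end{equation*}
Its excess equals $e(M[X])+1$ by \eqref{3.2}. On the other hand, this excess is at most one. This follows from Lemma~\ref{lm:small} if the block is a single edge, and from Lemma~\ref{lm:cut1}(ii) and the induction hypothesis (B) otherwise. Hence $e(M[X])\leqslant0$, and \eqref{4.4} gives $e(M)\leqslant t-2$. This proves (C) for connected graphs with $n$ edges.

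Finally, let $H$ be arbitrary, with components $K_1,\dots,K_d$. If $d=0$, there is nothing to prove. Let $t_i\geqslant3$ be the number of the neighbours of $K_i$ in the frame. Keeping only $K_i$, these neighbours and $\om$, we get a frame of size $t_i$ for $K_i$. The connected case thus gives $e(M[K_i])\leqslant t_i-2$.

We contract each $K_i$ to a vertex and delete the edges inside $T$. The result is a bipartite planar graph with $d+t+1$ vertices and $t+\sum_it_i$ edges. By Euler's formula,
\begin{equation*}
t+\sum_{i=1}^dt_i\leqslant2(d+t+1)-4.
\end{equation*}
Therefore
\begin{equation*}
e(M)=\sum_{i=1}^de(M[K_i])\leqslant\sum_{i=1}^d(t_i-2)\leqslant t-2.
\end{equation*}
This proves (C) and completes the induction.

\subsection{Sharpness}

The examples are built from octahedra. By \emph{filling} a triangular face we mean placing three new vertices inside it and joining them so that, together with the triangle, they form an octahedron. Each corner $w$ of the triangle is then antipodal to exactly one new vertex $w'$. If $\sigma_1,\sigma_2,\sigma_3$ are the three sums $x_w+x_{w'}$, the quadratic form of the adjacency matrix of the octahedron, taken with the minus sign, equals
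\begin{equation}\label{4.5}
-2(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1).
\end{equation}
As a form in $\sigma_1,\sigma_2,\sigma_3$, it has the eigenvalues $-2,1,1$.

Let a graph have $\nu$ vertices, let its edge set be the disjoint union of $j$ triangular faces, and fill all these faces. Denote by $A_0$ the adjacency matrix of the resulting graph. The values at the $\nu$ old vertices and the $3j$ antipodal sums form a system of linear coordinates. In these coordinates the form of $-A_0$ is the direct sum of $j$ copies of \eqref{4.5} and the zero form in $\nu$ variables. Hence
\begin{equation}\label{4.6}
\ind(-A_0)=j,\qquad\nul(-A_0)=\nu,
\end{equation}
and the vectors of the kernel take arbitrary values at the old vertices.

We first construct the graphs of Theorem~\ref{th1}. Let $j:=k-2\geqslant3$. We take the wheel with a hub $h$ and the rim $c_1,f_1,c_2,f_2,\dots,c_j,f_j$. On the other side of the rim we draw the edges $c_ic_{i+1}$, the indices being taken modulo $j$, and we fill the $j$ faces $c_if_ic_{i+1}$. The resulting graph is planar. It is $3$-connected, because the wheel and the octahedra are $3$-connected and each octahedron shares three vertices with the wheel. Let $A$ be its adjacency matrix.

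After deleting $h$ we are in the situation of \eqref{4.6} with $\nu=2j$. The flux to $h$ is minus the sum of the values on the rim, so the flux rank equals one. Formulas \eqref{3.1} with $r=s=1$ give
\begin{equation*}
\ind(-A)=j+1=k-1,\qquad\nul(-A)=2j-1=2k-5.
\end{equation*}
Thus $\l_{k-1}<\l_k=0$ and $m_k(-A)=2k-5$. This completes the proof of Theorem~\ref{th1}.

For Theorem~\ref{th2} we put $j:=k-1$ and divide a $t$-gon by diagonals into $t-2$ triangles. Below, inserting a vertex into a triangular face means joining a new vertex to its three corners. Into each of $t-3$ triangles we insert one vertex. Into the last triangle, with corners $a,b,c$, we insert a vertex $c_0$. Then for $i=1,\dots,j$ we insert $c_i$ into the face $abc_{i-1}$, insert $f_i$ into the face $ac_{i-1}c_i$, and fill the face $c_{i-1}f_ic_i$. The result is a triangulation of the $t$-gon.

Each of the original $t-2$ triangles, together with its interior, is a $3$-connected graph, and no edge joins the interiors of different triangles. Hence \eqref{F} holds, and adding the vertex $\om$ outside the polygon gives a frame of size $t$ for the interior graph. This interior graph consists of $j$ filled edge-disjoint triangles on
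\begin{equation*}
\nu=(2j+1)+(t-3)=2k+t-4
\end{equation*}
old vertices, some of which may be isolated. By \eqref{4.6}, its adjacency matrix $A$ satisfies $\ind(-A)=k-1$ and $\nul(-A)=2k+t-4$. So the equality holds in \eqref{2.2}, and Theorem~\ref{th2} is proved.

\end{document}
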